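# Stationary measures of broadcast voter models with unbounded rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astoquillca, González Casanova and dos Santos classified the stationary measures of the Λ-broadcast voter model on graphs of bounded degree. We classify them for arbitrary broadcast rates on any countable set, provided a single ancestral line does not explode. Two new phenomena appear. Coexistence can depend on Λ, and there can be extremal stationary measures that come from no harmonic function, even for the classical voter model on a tree. We also answer a question of the same authors, on recovering the moments of Λ from one stationary measure, for a class of graphs containing all transient finite-range lattices.

## 1. Introduction

### 1.1 The model

Let $V$ be countable. For each $x\in V$ and each finite nonempty $B\subset V\setminus\{x\}$, fix a rate $c(x,B)\ge0$ at which all sites of $B$ adopt the opinion of $x$. On local functions of $\eta\in\{0,1\}^V$ the generator is
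$$Lf(\eta)=\sum_{x,B}c(x,B)\,[f(\eta^{x\to B})-f(\eta)].$$
Put
$$b(y,z;x)=\sum_{B\supseteq\{y,z\}}c(x,B),\qquad q(y,x)=b(y,y;x),\qquad q(y)=\sum_xq(y,x).$$
Our only standing assumption is:

**(H)** $0<q(y)<\infty$ for all $y$, and the Markov chain $X$ with jump rates $q(y,x)$ does not explode.

If $X$ explodes, some opinions have no ancestor at time $0$ and a boundary condition is needed. We do not treat that case.

Write $P_t$ and $p_t(x,y)$ for the semigroup and kernel of $X$, and $(Z_n)$ for its jump chain. Let $\mathscr H$ be the set of its $[0,1]$-valued harmonic functions. Write $S_t$ for the semigroup of the particle system, $\mathscr I$ for its stationary measures, and $\mathscr I_e$ for the extremal ones. The product measure with marginals $f:V\to[0,1]$ is $\nu_f$.

The *Λ-model* of [1] is the following special case. Let $G$ be a connected locally finite graph with at least two vertices and neighbourhoods $N_x$. For a probability measure $\Lambda$ on $[0,1]$, set
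$$c(x,B)=\mathbf 1_{\{B\subset N_x\}}\int r^{|B|-1}(1-r)^{\deg x-|B|}\,\Lambda(dr),\qquad \lambda_k=\int r^{k-1}\Lambda(dr).$$
The binomial theorem gives
$$\sum_{B\supseteq A}c(x,B)=\lambda_{|A|}\qquad(\emptyset\ne A\subset N_x).\tag{1}$$
So $X$ crosses each edge at rate $1$. The classical voter model is $\Lambda=\delta_0$.

### 1.2 Previous results

For the classical voter model with an irreducible kernel and $q\equiv1$, the classification goes back to Holley and Liggett [5] and Matloff [7]; see [6, Theorems V.1.8–1.9] and also [2]. The extremal measures correspond to those $\alpha\in\mathscr H$ for which $\lim\alpha(X_t)\in\{0,1\}$ on the event that two independent walks meet at arbitrarily large times.

For broadcasts, the best results I know are in [1]. They concern the Λ-model on graphs of finite maximum degree $\Delta$.

* The main theorem, [1, Theorem 2.2], says that $\mu_\alpha=\lim_t\nu_\alpha S_t$ exists for $\alpha\in\mathscr H$. If two independent walks a.s. collide infinitely often, then $\mathscr I_e=\{\delta_{\mathbf 0},\delta_{\mathbf 1}\}$. If they a.s. collide finitely often, then $\mathscr I_e=\{\mu_\alpha:\alpha\in\mathscr H\}$.
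* In the finite-collision case, a nontrivial $\mu_\alpha$ determines $(\lambda_2,\dots,\lambda_\Delta)$ on trees and on nearest-neighbour $\mathbb Z^d$ [1, Theorems 2.5–2.6]. Further sufficient conditions, including $\alpha\equiv p\neq\frac12$, are in [1, Lemma 5.4]. The general case is left open there.

### 1.3 New results

Two ancestral lines at $y$ and $z$ merge at rate
$$m(y,z)=\mathbf 1_{\{y\ne z\}}\Big(q(y,z)+q(z,y)+\sum_xb(y,z;x)\Big).$$
Let $X,X'$ be *independent* copies of the chain, with joint law $\mathbb P_{y,z}$, and set
$$I=\int_0^\infty m(X_t,X'_t)\,dt,\qquad \mathcal E=\{I=\infty\}.$$

Let $\mathscr U$ be the set of functions $u:\mathbb R\times V\to[0,1]$ with $u_t=P_{t-s}u_s$ for all $s\le t$. These satisfy $|u_t(y)-u_s(y)|\le q(y)|t-s|$, so $\mathscr U$ is compact and metrizable under pointwise convergence. It carries the flow $(\theta_ru)_t=u_{t+r}$, whose fixed points form $\mathscr H$.

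For each $t$, the process $s\mapsto u_{t-s}(X_s)$ is a bounded martingale. Call $u$ *admissible* if, for all $t$ and $x$,
$$\lim_{s\to\infty}u_{t-s}(X_s)\in\{0,1\}\qquad\mathbb P_{x,x}\text{-a.s. on }\mathcal E.$$
Let $\mathscr U^*$ be the set of admissible functions, and let $\mathscr H^*=\mathscr H\cap\mathscr U^*$.

**Theorem 1.** Assume (H).

(a) For $u\in\mathscr U$, the limit $\mu_u=\lim_{T\to\infty}\nu_{u_{-T}}S_T$ exists, has marginals $u_0$, and is continuous in $u$. It satisfies $\mu_uS_t=\mu_{\theta_tu}$.

(b) The map $\pi\mapsto\int\mu_u\,\pi(du)$ is an affine bijection from the $\theta$-invariant probability measures on $\mathscr U^*$ onto $\mathscr I$. In particular, $\mathscr I_e$ corresponds to the ergodic $\pi$.

(c) If $\sum_nq(Z_n)^{-2}=\infty$ a.s. from every starting point, then $\mathscr U=\mathscr H$ and $\mathscr I_e=\{\mu_\alpha:\alpha\in\mathscr H^*\}$.

(d) For $\alpha\in\mathscr H^*$, we have $\nu S_t\to\mu_\alpha$ if and only if $P_t\eta(x)\to\alpha(x)$ in $L^2(\nu)$ for every $x$.

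(e) If $X$ is irreducible and $o\in V$, then $\mathscr I_e=\{\delta_{\mathbf 0},\delta_{\mathbf 1}\}$ if and only if $\mathbb P_{o,o}(\mathcal E)=1$.

**Corollary 2.** Consider the Λ-model under (H), and write $\bar N_x=N_x\cup\{x\}$. For $\Lambda=\delta_0$, the event $\mathcal E$ is a.s. the event of infinitely many collisions. For every other $\Lambda$,
$$\mathcal E=\Big\{\int_0^\infty|\bar N_{X_t}\cap\bar N_{X'_t}|\,\mathbf 1_{\{X_t\ne X'_t\}}\,dt=\infty\Big\},$$
so all $\Lambda\neq\delta_0$ have the same parameter set $\mathscr U^*$. If the degrees are bounded, the two events agree a.s. Theorem 1(c) applies whenever $G$ is recurrent or $\deg x\le C(1+\operatorname{dist}(o,x))^{1/2}$.

Thus [1, Theorem 2.2] is a special case of Theorem 1. The next result shows that neither $\mathcal E$ nor $\mathscr U$ can be replaced by its bounded-degree counterpart, and that the exponent $1/2$ is sharp.

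**Theorem 3.** (a) There is a locally finite graph satisfying (H) on which two walks a.s. collide finitely often, and
$$\mathscr I_e=\{\mu_p:p\in[0,1]\}\ \text{ for }\Lambda=\delta_0,\qquad \mathscr I_e=\{\delta_{\mathbf 0},\delta_{\mathbf 1}\}\ \text{ for every }\Lambda\ne\delta_0.$$

(b) Let $0<\gamma\le1$, and take any $\Lambda$ on the rooted tree whose level-$n$ vertices have $\lceil(n+2)^\gamma\rceil$ children. Then (H) holds and $\mathcal E$ is null.

* If $\gamma\le\frac12$, then $\mathscr I_e=\{\mu_\alpha:\alpha\in\mathscr H\}$.
* If $\gamma>\frac12$, there are periodic orbits $t\mapsto\nu S_t$ of every least period. There are also uncountably many extremal stationary measures that have all marginals $\frac12$ and are not of the form $\mu_\alpha$ with $\alpha\in\mathscr H$.

Call $G$ *uniformly transient* if $\sup_x\int_0^\infty p_t(x,x)\,dt<\infty$. All transient vertex-transitive graphs and all nonamenable graphs of bounded degree have this property.

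**Theorem 4.** Let $G$ be uniformly transient with maximum degree $\Delta<\infty$. Let $\alpha\in\mathscr H$ satisfy $0<\inf\alpha\le\sup\alpha<1$. Then $\Lambda_1$ and $\Lambda_2$ give the same measure $\mu_\alpha$ if and only if they have the same moments $\lambda_2,\dots,\lambda_\Delta$.

This answers the question of [1] completely on every such graph whose bounded harmonic functions are constant. That includes the range-$R$ lattices on $\mathbb Z^d$ for all $R\ge1$ and $d\ge3$. I do not settle the question without uniform transience, or when $\alpha$ approaches $0$ or $1$.

**Methods.** Comparing the dual with independent walks is the classical approach [1, 2, 6]. Conditioning on the remote past is an idea of Dynkin [4]. What replaces the bounded-degree arguments of [1] is the drift inequality (7), which has a universal constant. The series in Theorem 1(c) appears, with an extra bound on ratios of rates, in [3, Lemma 3.1]. The one-particle phenomenon behind Theorem 3(b) is the nontrivial tail of certain birth–death chains [8].

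## 2. Ancestral lines

Place marks $(x,B)$ in time according to independent Poisson processes of rates $c(x,B)$. Going backwards in time, the line $Y^y$ started at $y$ jumps to $x$ whenever it is in $B$ at a mark $(x,B)$. Each line is a copy of $X$, so by (H) every site has an ancestor at time $0$. Giving each site the opinion of its ancestor defines the process.

For finite $A$, write $A_t=\{Y_t^y:y\in A\}$, $f^A=\prod_{y\in A}f(y)$ and $\chi_A(\eta)=\eta^A$. Then
$$S_t\chi_A=\mathbb E\,\chi_{A_t},\qquad \nu_fS_t(\chi_A)=\mathbb E f^{A_t}.$$
The first formula shows that $S_t$ is Feller. The backward equation for $A_t$ gives $\frac d{dt}S_tF=S_tLF$ for local $F$.

Let $\rho(y,z)$ be the probability that $Y^y$ and $Y^z$ ever meet, so $\rho(y,y)=1$. Let $\rho(A)$ be the sum of $\rho(y,z)$ over unordered pairs of distinct points of $A$. By Lévy's zero–one law, $\rho(Y^y_t,Y^z_t)\to0$ a.s. on the event that the two lines never meet. Hence
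$$\rho(A_t)\to0\ \text{ a.s.},\qquad \varepsilon_T(A):=3\,\mathbb E\rho(A_T)\to0.\tag{2}$$

**Lemma 5.** For disjoint finite sets $A,A'$ and $f:V\to[0,1]$,
$$\big|\mathbb Ef^{(A\cup A')_t}-\mathbb Ef^{A_t}\,\mathbb Ef^{A'_t}\big|\le3\sum_{y\in A,\,z\in A'}\rho(y,z).$$
If $A=\{y\}$ and $A'=\{z\}$, the left side is also at most $4\,\mathbb E_{y,z}[1\wedge I]$.

*Proof.* We couple the pair $(A_t,A'_t)$, driven by common marks, with an independent pair $(\tilde A_t,\tilde A'_t)$. Suppose both pairs are in the same state, consisting of two disjoint sets. Call a mark *joining* if it would make these sets intersect.

A mark that moves points of both sets sends them to the same site, so it is joining. Thus a non-joining mark changes at most one set, and we apply it to both pairs. For each joining mark $(x,B)$ we use three clocks of rate $c(x,B)$. They act respectively on the first pair, on $\tilde A$ alone, and on $\tilde A'$ alone. Let $\zeta$ be the first ring of any such clock. After $\zeta$ the pairs evolve independently.

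The marginals are correct, so the left side is at most $\mathbb P(\zeta<\infty)$. Given $\zeta<\infty$, the ring is of the first kind with probability $\frac13$, and then a line from $A$ meets a line from $A'$. This proves the first bound.

For singletons, $\zeta$ has hazard rate $3m(X_t,X'_t)$. Let $\tau$ be the time at which $\int_0^tm(X_s,X'_s)\,ds$ reaches $1$. Then
$$\mathbb P(\zeta<\infty)\le\mathbb P(\tau<\infty)+3\,\mathbb E\int_0^{\zeta\wedge\tau}m(X_s,X'_s)\,ds\le4\,\mathbb E[1\wedge I].\qquad\square$$

Removing points one at a time gives
$$|\mathbb Ef^{A_s}-(P_sf)^A|\le3\rho(A).\tag{3}$$
Apply this to $A_T$ and use the Markov property. For all $f$ and all $s,T\ge0$,
$$|\nu_fS_{T+s}(\chi_A)-\nu_{P_sf}S_T(\chi_A)|\le\varepsilon_T(A).\tag{4}$$
This includes deterministic initial states, since $\nu_\eta=\delta_\eta$.

We will also use Lévy's extension of the Borel–Cantelli lemma:

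**(BC)** Almost surely, a counting process with continuous compensator has finitely many jumps if and only if its compensator stays bounded.

## 3. Proof of Theorem 1

### Part (a)

Take $f=u_{-T-s}$ in (4). This shows that $\nu_{u_{-T}}S_T(\chi_A)$ converges as $T\to\infty$, uniformly in $u$. Each term is continuous in $u$, so the limit is too. The marginals are $P_Tu_{-T}=u_0$. By the Feller property,
$$\mu_uS_t=\lim_T\nu_{u_{-T}}S_{T+t}=\mu_{\theta_tu}.\qquad\square$$

Passing to the limit in (3) and Lemma 5 gives, under $\mu_u$, for disjoint $A,A'$ and $y\neq z$,
$$\begin{gathered}|\mu_u(\chi_A)-u_0^A|\le3\rho(A),\qquad|\operatorname{Cov}(\chi_A,\chi_{A'})|\le3\sum_{A\times A'}\rho,\\ |\operatorname{Cov}(\eta(y),\eta(z))|\le4\,\mathbb E_{y,z}[1\wedge I].\end{gathered}\tag{5}$$

### The key lemma

Fix $u\in\mathscr U$. Under $\mu_{\theta_{-s}u}$, let $d_s(y,z)$ be the probability that $\eta(y)\ne\eta(z)$, and let $C_s(y,z)$ be the covariance of $\eta(y)$ and $\eta(z)$. Put $M=\lim_su_{-s}(X_s)$.

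**Lemma 6.** From any starting pair, $d_s(X_s,X'_s)$ is a submartingale that tends to $0$ a.s. on $\mathcal E$. Moreover,
$$C_s(X_s,X'_s)\to M(1-M)\mathbf 1_{\mathcal E}\quad\text{in }L^1.$$

*Proof.* Let $\mathcal A$ be the generator of $(X,X')$, and $\mathcal G$ that of two ancestral lines. Comparing rates, on and off the diagonal,
$$(\mathcal A-\mathcal G)\phi(y,z)=\sum_xb(y,z;x)\,[\phi(x,z)+\phi(y,x)-\phi(y,z)-\phi(x,x)].$$
By part (a) and the backward equation, $\partial_sd_s=-\mathcal Gd_s$. Since $d_s$ is a pseudometric,
$$(\partial_s+\mathcal A)d_s(y,z)=\sum_xb(y,z;x)\,[d_s(x,z)+d_s(y,x)-d_s(y,z)]\ge0.\tag{6}$$

Abbreviate $d=d_s(y,z)$, $a_x=d_s(x,z)$ and $a'_x=d_s(y,x)$. Then
$$(\partial_s+\mathcal A)(d_s^2)(y,z)=\sum_x\Big[2d\,b(y,z;x)(a_x+a'_x-d)+q(y,x)(a_x-d)^2+q(z,x)(a'_x-d)^2\Big].$$
Suppose $y\ne z$. The terms $x=z$ and $x=y$ contribute $(q(y,z)+q(z,y))d^2$. For the other terms, use $q(y,x),q(z,x)\ge b(y,z;x)$ and
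$$2d(a_x+a'_x-d)+(a_x-d)^2+(a'_x-d)^2=a_x^2+a_x'^2\ge\tfrac12d^2.$$
We obtain
$$(\partial_s+\mathcal A)(d_s^2)\ge\tfrac12\,m\,d_s^2,\tag{7}$$
which also holds trivially on the diagonal.

Apply Dynkin's formula, stopped on leaving finite subsets of $V^2$, and remove the stopping using (H). By (6), $d_s(X_s,X'_s)$ is a bounded submartingale, so it converges. By (7),
$$\mathbb E\int_0^\infty(m\,d_s^2)(X_s,X'_s)\,ds\le2.$$
So the limit is $0$ on $\mathcal E$. Since
$$|C_s(y,z)-u_{-s}(y)(1-u_{-s}(y))|\le d_s(y,z),$$
we get $C_s(X_s,X'_s)\to M(1-M)$ on $\mathcal E$.

The number of jumps of $(X,X')$ onto the diagonal has compensator at most $I$. By (BC) and $q>0$, on $\mathcal E^c$ we have $X_s\ne X'_s$ for all large $s$. When $X_s\neq X'_s$, (5) gives
$$|C_s(X_s,X'_s)|\le4\,\mathbb E\Big[1\wedge\int_s^\infty m(X_r,X'_r)\,dr\ \Big|\ (X_r,X'_r)_{r\le s}\Big].$$
The variable inside the expectation tends to $\mathbf 1_{\mathcal E}$ in $L^1$. By martingale convergence, so does its conditional expectation. Thus $C_s(X_s,X'_s)\to0$ in probability on $\mathcal E^c$. Boundedness gives convergence in $L^1$. $\square$

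In particular,
$$\lim_{s\to\infty}\int(P_s\eta(x)-u_0(x))^2\,d\mu_{\theta_{-s}u}=\mathbb E_{x,x}[M(1-M);\mathcal E]=:a(u,x).\tag{8}$$
The function $u$ is admissible exactly when $a(\theta_tu,x)=0$ for all $t,x$. Requiring both walks to stay at $x$ for time $r$ gives
$$a(\theta_tu,x)\ge e^{-2q(x)r}a(\theta_{t-r}u,x).$$
So it suffices to check integer $t$, and $\mathscr U^*$ is a $\theta$-invariant Borel set.

### Part (b)

By (a), every $\theta$-invariant $\pi$ gives a stationary measure.

*Surjectivity.* Let $\mu\in\mathscr I$, and let $(\eta_t)_{t\in\mathbb R}$ be the stationary process with marginal $\mu$. For $s\le t$,
$$P_{t-s}\eta_s(x)=\mathbb E[\eta_t(x)\mid\eta_r,\ r\le s].$$
This reverse martingale converges in $L^2$ as $s\to-\infty$, and a.s. along the integers. Work on the event that the latter convergence holds for all $x$ and all integers $t$. There, dominated convergence shows that $U_t=\lim_nP_{t+n}\eta_{-n}$ exists for all real $t$, and that $U\in\mathscr U$.

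Let $\pi$ be the law of $U$. It is $\theta$-invariant, because the process is stationary and the $L^2$ convergence holds along real $s$.

Take $f=\eta_{-n}$ and $s=n-T$ in (4), and average:
$$\big|\mu(\chi_A)-\mathbb E\big[\nu_{P_{n-T}\eta_{-n}}S_T(\chi_A)\big]\big|\le\varepsilon_T(A).$$
Letting $n\to\infty$ and then $T\to\infty$ gives $\mu=\int\mu_u\,\pi(du)$. By invariance, also $\mu=\int\mu_{\theta_{-s}u}\,\pi(du)$ for every $s$. Therefore
$$\iint(P_s\eta(x)-u_0(x))^2\,d\mu_{\theta_{-s}u}\,\pi(du)=\mathbb E\big[(P_s\eta_{-s}(x))^2\big]-\mathbb E\big[U_0(x)^2\big]\to0.$$
By (8), $a(U,x)=0$ a.s. for each $x$. Invariance now gives $\pi(\mathscr U^*)=1$.

*Injectivity.* Suppose $\mu=\int\mu_u\,\pi(du)$ with $\pi$ invariant and carried by $\mathscr U^*$. For admissible $u$, apply (8) to $\theta_tu$. It shows that $P_{t+s}\eta(x)-u_t(x)$ tends to $0$ in mean square under $\mu_{\theta_{-s}u}$. Since $\mu=\int\mu_{\theta_{-s}u}\,\pi(du)$,
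$$\int\prod_{i=1}^ku_{t_i}(x_i)\,\pi(du)=\lim_{s\to\infty}\int\prod_{i=1}^kP_{t_i+s}\eta(x_i)\,\mu(d\eta)$$
for all $k,t_i,x_i$. These moments determine $\pi$.

Finally, an affine bijection preserves extreme points, and the extreme invariant measures on $\mathscr U^*$ are the ergodic ones. $\square$

### Part (c)

Let $T_n$ be the $n$-th jump time of $X$. Optional stopping gives $u_t(x)=\mathbb E_xu_{t-T_n}(Z_n)$. Given the jump chain, $T_n$ is a sum of independent exponential variables. Its conditional density $f_n$ is log-concave, hence unimodal, and is bounded by $q(x)$. A unimodal density is within total variation distance $|r|\,\|f_n\|_\infty$ of its translate by $r$. So
$$|u_{t+r}(x)-u_t(x)|\le|r|\,\mathbb E_x\|f_n\|_\infty.$$
By Fourier inversion, for $n\ge2$,
$$\|f_n\|_\infty\le\frac1{2\pi}\int_{\mathbb R}\prod_{i<n}\big(1+\xi^2q(Z_i)^{-2}\big)^{-1/2}\,d\xi.$$
By hypothesis, the integrand a.s. tends to $0$ for every $\xi\neq0$. It is dominated by the product of its first two factors, which is integrable. Hence $u_{t+r}=u_t$. So $\theta$ acts trivially, the ergodic measures are point masses, and (b) finishes the proof. $\square$

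### Part (d)

Suppose $P_t\eta(x)\to\alpha(x)$ in $L^2(\nu)$ for all $x$. Take $f=\eta$ in (4), integrate against $\nu$, and let $s\to\infty$ and then $T\to\infty$. This gives $\nu S_t\to\mu_\alpha$.

Conversely, suppose $\nu S_t\to\mu_\alpha$. By Jensen's inequality,
$$\int(P_{t+s}\eta(x)-\alpha(x))^2\,d\nu\le\int(P_s\eta(x)-\alpha(x))^2\,d(\nu S_t).$$
The integrand on the right is continuous in $\eta$. Let $t\to\infty$, then $s\to\infty$, and use (8). $\square$

### Part (e)

If $\mathbb P_{o,o}(\mathcal E)=1$, irreducibility gives $\mathbb P_{y,z}(\mathcal E)=1$ for all $y,z$. The submartingale in Lemma 6 then tends to $0$ a.s., so $d_0\equiv0$ for every $u$. By (b), every stationary measure is carried by $\{\mathbf 0,\mathbf 1\}$.

If $\mathbb P_{o,o}(\mathcal E)<1$, the limit (8) for $u\equiv\frac12$ and $x=o$ is less than $\frac14$. So $\mu_{1/2}$ is not a mixture of $\delta_{\mathbf 0}$ and $\delta_{\mathbf 1}$. By the Krein–Milman theorem there is another extremal measure. $\square$

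## 4. The Λ-model on graphs

### Proof of Corollary 2

By (1), for $y\ne z$,
$$m(y,z)=2\cdot\mathbf 1_{\{y\sim z\}}+\lambda_2|N_y\cap N_z|.$$
If $\Lambda=\delta_0$, then $\lambda_2=0$ and $I$ is the total compensator of the number of collisions, so (BC) applies. Otherwise $\lambda_2>0$, and $m(y,z)$ lies between $\lambda_2|\bar N_y\cap\bar N_z|$ and $|\bar N_y\cap\bar N_z|$.

Suppose the degrees are at most $\Delta$ and the walks spend finite time at distance $1$. They leave distance $1$ at rate at most $2\Delta$, so by (BC) they visit it finitely often. From distance $2$ they move to distance $1$ at rate at least $1$. By (BC), they spend finite time at distance $2$. Hence $I<\infty$ for every $\Lambda$, and the two events agree.

Finally, $\sum_n q(Z_n)^{-2}$ diverges if $Z$ is recurrent. It also diverges if $q(Z_n)^2=O(n)$, which the degree bound ensures. $\square$

### Proof of Theorem 3(a)

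Take the rooted tree in which each vertex has two children. For each $n\ge0$, add a *hub* adjacent to all $2^n$ vertices of level $n$, and assign it level $n$. Tree vertices have degree at most $4$, and no two hubs are adjacent. So (H) and the hypothesis of Theorem 1(c) hold.

By irreducibility, it suffices to start both walks at the root. If the time spent at hubs is deleted, the level of a walk is a birth–death chain with birth rate $2$ and death rate $1$ away from $0$. Its expected total time at each level is at most $1$. So the $n$-th hub is entered at most once on average, each time for a mean duration $2^{-n}$. The total time spent at hubs is therefore finite a.s.

*Collisions are finite.* By symmetry, $\mathbb P(X_t=y)\le2^{-n}$ for a tree vertex $y$ of level $n$. Conditioning on $X'$, the expected time that the walks spend at adjacent tree vertices is at most $\sum_n3\cdot2^{1-n}$. So the total time at distance $1$ is finite. By (BC), there are finitely many collisions.

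*The event $\mathcal E$ is a.s. for $\Lambda\ne\delta_0$.* The level has drift $1$, except at the root and at hubs, where the walks spend finite time. So the difference of the two levels is a martingale with jumps $\pm1$, plus a convergent process. This martingale jumps infinitely often, so it does not converge. Having bounded jumps, it has $\limsup=+\infty$ and $\liminf=-\infty$.

The level difference therefore leaves $0$ infinitely often. It does so at rate at most $6$, so by (BC) it spends infinite time at $0$. For all but a finite amount of that time, the walks are at distinct tree vertices with a common hub, and $m\ge\lambda_2$. Hence $I=\infty$.

*Bounded harmonic functions are constant.* Let $a_n$ be the average of such a function over the tree vertices of level $n$. This is also its value at the $n$-th hub. Averaging the harmonic equation gives $a_1=a_0$ and $2(a_{n+1}-a_n)=a_n-a_{n-1}$. So the function is constant on the hubs. The walk hits a hub a.s., so the function is constant everywhere.

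Theorem 1(c) and (e) complete the proof. $\square$

Taking $\Lambda=\delta_\epsilon$ with $\epsilon\downarrow0$ on this graph shows that the continuity theorem [1, Theorem 2.7] also fails for unbounded degrees.

### Proof of Theorem 3(b)

Let $k_n=\lceil(n+2)^\gamma\rceil\ge2$. Since $q(Z_n)=O(n)$, we have $\sum_n 1/q(Z_n)=\infty$, so (H) holds.

Start both walks at the root $o$. Again the expected time at each level is at most $1$. If $y$ has level $n\ge2$, the ball of radius $2$ about $y$ lies in the subtree of a single vertex of level $n-2$. By symmetry, $X_t$ is in that subtree with probability at most $2^{2-n}$. Hence $\mathbb EI\le2\sum_n2^{2-n}<\infty$. So $\mathcal E$ is null and $\mathscr U^*=\mathscr U$. For $\gamma\le\frac12$, apply Corollary 2.

Now let $\gamma>\frac12$ and $\omega>0$. Define $\phi_0=1$, $g_{-1}=0$, and
$$k_ng_n=i\omega\phi_n+g_{n-1},\qquad\phi_{n+1}=\phi_n+g_n.$$
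As a function of the level, $\phi$ is an eigenfunction of the generator of $X$ with eigenvalue $i\omega$.

Put $R_n=\max_{j\le n}|\phi_j|$. For $n\ge1$ the recursion gives $|g_{n-1}|\le(\omega+2)R_n/k_{n-1}$. Since $\phi_{n+1}=(1+i\omega/k_n)\phi_n+g_{n-1}/k_n$,
$$R_{n+1}\le R_n\Big(1+\frac{\omega^2}{2k_n^2}+\frac{\omega+2}{k_nk_{n-1}}\Big).$$
As $\sum k_n^{-2}<\infty$, the function $\phi$ is bounded. Thus $e^{-i\omega t}\phi(X_t)$ is a bounded martingale, and $P_t\phi=e^{i\omega t}\phi$.

For small $\epsilon>0$, the function
$$u_t=\tfrac12+\epsilon\operatorname{Re}(e^{i\omega t}\phi)$$
belongs to $\mathscr U$, and $u_t(o)=\frac12+\epsilon\cos\omega t$. By Theorem 1(a), $\mu_uS_t$ has least period $2\pi/\omega$. The uniform measure on the $\theta$-orbit of $u$ is ergodic. By Theorem 1(b), the average of $\mu_uS_t$ over a period is an extremal stationary measure. Its marginals are all $\frac12$. By injectivity, these measures differ for different $\omega$, and differ from every $\mu_\alpha$ with $\alpha\in\mathscr H$. $\square$

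## 5. Proof of Theorem 4

Equal moments give equal rates, and hence equal measures. Suppose, for a contradiction, that the moments differ but both models have the same $\mu_\alpha$. We may assume $\Lambda_1\neq\delta_1$. All objects below refer to $\Lambda_1$. Put
$$K=L_{\Lambda_1}-L_{\Lambda_2},\qquad\mathcal R=\{Kf:f\text{ local}\}.$$
Then $\mu_\alpha(F)=0$ for all $F\in\mathcal R$. We will show that this forces $\mu_\beta(F)=0$ for *every* $\beta\in\mathscr H$, and that this fails for $\beta\equiv\frac13$.

The following closure property drives the proof. Let $g(\eta)=\sum_z\psi(z)\eta(z)$ be a finite sum. Then $Kg=0$ by (1). If the supports of $f$ and $g$ are at distance at least $3$, no broadcast changes both functions. So
$$(Kf)\,g=K(fg)\in\mathcal R.\tag{9}$$

Constants $c,C>0$ may depend on $G,\Lambda_1,\alpha$ and the number of lines involved.

### Step 1. Two-particle estimates

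For $\psi\ge0$, put $\psi^*(y)=\sum_{\operatorname{dist}(y,z)\le2}\psi(z)$. Bounded degrees give $\psi^*\le CP_1\psi$. Let $N_t$ be the time that $X,X'$ spend within distance $2$ up to time $t$. Since $p_t$ is symmetric,
$$\mathbb E_{y,y}N_\infty\le C\int_0^\infty p_{2t+1}(y,y)\,dt\le C.\tag{10}$$
In particular, $\mathcal E$ is null.

From a pair of distinct sites, either line moves alone to a given neighbour at rate at least $1-\lambda_2>0$. The total jump rate is at most $2\Delta$. So any symmetric $\phi\ge0$ with $\mathcal G\phi=0$ off the diagonal satisfies
$$\phi(y',z)\le C\phi(y,z)\qquad(y\ne z,\ y'\sim y).\tag{11}$$
This applies to $\rho$, and to $d(y,z)=\mu_\alpha(\eta(y)\ne\eta(z))$. In particular, $\rho(y,z)\ge c$ when $\operatorname{dist}(y,z)\le2$.

We claim that
$$\sigma(y):=\sum_{x\sim y}d(x,y)\ge c\qquad\text{for all }y.\tag{12}$$
For $x,z\sim y$, (11) gives $d(x,y)\le d(x,z)+d(z,y)\le Cd(y,z)$. Hence $\sigma(y)\le Cd(y,z)$ whenever $z\sim y$.

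Let $\phi$ equal $d$ off the diagonal, and set $\phi(y,y)=\sigma(y)$. Then one jump of $(X,X')$ multiplies $\phi$ by at most $C$. Also $\mathcal A\phi=\mathcal Gd=0$ at distance at least $3$. So $\phi(X_t,X'_t)e^{-CN_t}$ is a supermartingale for large enough $C$.

Choose $a>0$ with $a\le\alpha\le1-a$. Then $\phi(y,z)\ge2a^2-2\operatorname{Cov}_{\mu_\alpha}(\eta(y),\eta(z))$. Let $t\to\infty$ and use Lemma 6 and Jensen's inequality:
$$\sigma(y)\ge2a^2\,\mathbb E_{y,y}e^{-CN_\infty}\ge2a^2e^{-C\,\mathbb E_{y,y}N_\infty}.$$
Now (10) gives (12).

### Step 2. Polynomial dependence on the harmonic function

Let $\mathfrak B$ be the Banach space of bounded real harmonic functions. For $h\in\mathfrak B$ and a path $Y$, write $h_\infty(Y)=\limsup_th(Y_t)$. Along a line this is a.s. a limit.

Fix an enumeration of $V$. For finite $A$, let $A^\circ\subset A$ consist of the first site of each class of eventually merging lines. Define
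$$\Phi_{\chi_A}(\beta)=\mathbb E\prod_{y\in A^\circ}\beta_\infty(Y^y),\qquad\beta\in\mathfrak B,$$
and extend linearly to define $\Phi_F$ for local $F$. Each $\Phi_F$ is a continuous polynomial on $\mathfrak B$, and $\Phi_F(\beta)=\mu_\beta(F)$ for $\beta\in\mathscr H$. We write $D^j\Phi_F$ for its derivatives. Bounded convergence gives
$$D\Phi_{\chi_A}(\beta)[h]=\lim_{T\to\infty}\mathbb E\sum_{y\in A_T}h(y)\,\beta^{A_T\setminus\{y\}}.\tag{13}$$

### Step 3. Distant linear statistics act as derivatives

Fix $o\in V$ and $w\in\mathscr H$. Let $\tau_n$ be the hitting time of the ball of radius $n$ about $o$, and set
$$r_n(x)=\mathbb E_x[w(X_{\tau_n});\tau_n<\infty],\qquad\psi_n(y)=\sum_{x\sim y}(r_n(y)-r_n(x)).$$
We have $r_n\le w$, with equality on the ball. So $\psi_n\ge0$, and $\psi_n$ is supported on the sphere of radius $n$. By transience, $P_tr_n\to0$ as $t\to\infty$. Hence
$$\int_0^\infty P_t\psi_n\,dt=r_n\le w,\qquad\int_0^TP_t\psi_n\,dt=r_n-P_Tr_n\xrightarrow[n\to\infty]{}0\tag{14}$$
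pointwise. Put $g_n(\eta)=\sum_z\psi_n(z)\eta(z)$. Let $\operatorname{Lim}$ denote the limit in $n$ along a fixed free ultrafilter. For uniformly bounded functions, it commutes with integration against a fixed probability measure on a countable set.

**Lemma 7.** For each $\beta\in\mathscr H$, the function $h^\beta(x)=\operatorname{Lim}\operatorname{Cov}_{\mu_\beta}(\eta(x),g_n)$ belongs to $\mathfrak B$. For local $F$, the sequence $\operatorname{Cov}_{\mu_\beta}(F,g_n)$ is bounded, and
$$\operatorname{Lim}\operatorname{Cov}_{\mu_\beta}(F,g_n)=D\Phi_F(\beta)[h^\beta].$$
Moreover, $cw\le h^\alpha\le Cw$.

*Proof.* Let $\Gamma(f,g)=L(fg)-fLg-gLf$. By stationarity,
$$\frac d{dt}\mu_\beta(S_tf\cdot S_tg)=-\mu_\beta\Gamma(S_tf,S_tg)$$
for local $f,g$. The differentiation is justified because the dual chains have bounded rates. By (8), the variance of $S_tg_n$ tends to $0$ as $t\to\infty$. Hence
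$$\operatorname{Cov}_{\mu_\beta}(\chi_A,g_n)=\mathbb E\int_0^\infty\mu_\beta\Gamma(\chi_{A_t},S_tg_n)\,dt.\tag{15}$$
The estimates below show that the integral converges absolutely.

*One site.* Write $\psi_{n,t}=P_t\psi_n$. By symmetry, $S_tg_n=\sum_z\psi_{n,t}(z)\eta(z)$, so
$$\Gamma(\eta(y),S_tg_n)=\sum_{x,z}b(y,z;x)\,\psi_{n,t}(z)\,(\eta(x)-\eta(y))(\eta(x)-\eta(z)).\tag{16}$$
Every term is nonnegative. The $\mu_\beta$-mean $\gamma_n(t,y)$ of (16) therefore lies in $[0,C\psi^*_{n,t}(y)]$. For $\beta=\alpha$, the terms with $z=y$ and (12) give $\gamma_n(t,y)\ge c\,\psi_{n,t}(y)$.

For $T\ge0$ and $0\le s\le\infty$,
$$\mathbb E_y\int_0^s\psi^*_{n,T+t}(X_t)\,dt\le C\int_0^{2s+T+1}P_t\psi_n(y)\,dt.\tag{17}$$
By (14), this is at most $Cw(y)$, and it tends to $0$ as $n\to\infty$ when $s$ is finite. Set
$$h_n(T,y)=\mathbb E_y\int_0^\infty\gamma_n(T+t,X_t)\,dt,\qquad h=\operatorname{Lim}h_n.$$
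Then $0\le h(T,\cdot)\le Cw$ and $h(T,\cdot)=P_sh(T+s,\cdot)$. So $t\mapsto h(-t,\cdot)/C$, extended to $t>0$ by the semigroup, lies in $\mathscr U$. By Theorem 1(c), $h(T,\cdot)$ is harmonic and independent of $T$. By (15), it equals $h^\beta$. For $\beta=\alpha$ we also have
$$h_n(0,\cdot)\ge c\int_0^\infty P_{2t}\psi_n\,dt=\tfrac c2\,r_n\to\tfrac c2\,w.$$

*Several sites.* We claim that
$$\Big|\mu_\beta\Gamma(\chi_A,S_tg_n)-\sum_{y\in A}\beta^{A\setminus\{y\}}\gamma_n(t,y)\Big|\le C\rho(A)\sum_{y\in A}\psi^*_{n,t}(y).\tag{18}$$
Both terms on the left are $O(\sum_{y\in A}\psi^*_{n,t}(y))$. This proves (18) if two points of $A$ are within distance $2$, because then $\rho(A)\ge c$.

Otherwise each broadcast changes at most one site of $A$, so
$$\Gamma(\chi_A,S_tg_n)=\sum_{y\in A}\chi_{A\setminus\{y\}}\,\Gamma(\eta(y),S_tg_n).$$
By (16), the last factor is a combination of functions $\chi_{A'}$, with $A'$ inside the ball of radius $2$ about $y$. Its coefficients have total size at most $C\psi^*_{n,t}(y)$. Now (5) and (11) give (18).

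For $y\in A$, let $J_n^y=\int_0^\infty\psi^*_{n,t}(Y^y_t)\,dt$. By (17) and the Markov property,
$$\mathbb E(J_n^y)^2=2\,\mathbb E\int_0^\infty\psi^*_{n,t}(Y^y_t)\int_t^\infty\psi^*_{n,s}(Y^y_s)\,ds\,dt\le C.$$
In particular, (15) is bounded in $n$.

Let $W_t^y=\beta^{A_t\setminus\{Y^y_t\}}$ if $y$ is the first site of $A$ whose line is at $Y_t^y$ at time $t$, and let $W^y_t=0$ otherwise. This is bounded and converges a.s. as $t\to\infty$. Split the integral in (15) at $T$. The part before $T$ tends to $0$ as $n\to\infty$, by (17). By (18) and the Markov property, the part after $T$ differs from $\sum_{y\in A}\mathbb E[W^y_Th_n(T,Y^y_T)]$ by at most
$$C\sum_{y\in A}\mathbb E\Big[J_n^y\,\sup_{t\ge T}\big(\rho(A_t)+|W^y_t-W^y_T|\big)\Big].$$
By Cauchy–Schwarz and (2), this tends to $0$ as $T\to\infty$, uniformly in $n$. Apply $\operatorname{Lim}$, let $T\to\infty$, and use (13). $\square$

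### Step 4. All derivatives vanish

We prove by induction on $j$ that $D^j\Phi_F(\alpha)=0$ for all $F\in\mathcal R$. The case $j=0$ is our hypothesis. Assume the claim for all orders up to $j$. Fix $F\in\mathcal R$ and $v_1,\dots,v_j\in\mathfrak B$, and put
$$\ell(h)=D^{j+1}\Phi_F(\alpha)[v_1,\dots,v_j,h].$$

Take any $w\in\mathscr H$, with $g_n$ as in Step 3. By (9), $Fg_n\in\mathcal R$ for large $n$. For such $n$, all derivatives of order at most $j$ of
$$Q_n=\Phi_{Fg_n}-\Phi_F\,\Phi_{g_n}$$
vanish at $\alpha$. The degree of $Q_n$ is bounded independently of $n$, and $Q_n(\beta)=\operatorname{Cov}_{\mu_\beta}(F,g_n)$ on $\mathscr H$.

Restrict to the finite-dimensional space spanned by $\alpha,v_1,\dots,v_j$. There $\mathscr H$ contains a neighbourhood of $\alpha$. A polynomial of bounded degree is determined linearly by its values at finitely many points of that neighbourhood. So $\operatorname{Lim}$ commutes with differentiation, and $\beta\mapsto h^\beta$ is a polynomial map into $\mathfrak B$. By Lemma 7, the $j$-th derivative at $\alpha$ of
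$$\beta\mapsto D\Phi_F(\beta)[h^\beta]$$
vanishes. Expand it in the directions $v_1,\dots,v_j$ by the product rule. The induction hypothesis removes every term except $\ell(h^\alpha)$. We have shown:
$$\text{for every }w\in\mathscr H\text{ there is }h\in\mathfrak B\text{ with }cw\le h\le Cw\text{ and }\ell(h)=0.\tag{19}$$

By the definition of $\Phi_F$, the functional $\ell(h)$ is a finite sum of terms $\mathbb E[\xi_y\,h_\infty(Y^y)]$, with bounded random variables $\xi_y$ not depending on $h$. On the shift-invariant σ-field of paths, each $\mathbb P_y$ is absolutely continuous with respect to $\mathbb P_o$, by irreducibility. So
$$\ell(h)=\mathbb E_o[\xi\,h_\infty(X)]$$
for some integrable shift-invariant $\xi$.

Apply (19) to $w(x)=\mathbb P_x(\xi>0)$. By Lévy's zero–one law, $w_\infty=\mathbf 1_{\{\xi>0\}}$ a.s., so $0=\ell(h)\ge c\,\mathbb E_o\xi^+$. In the same way $\mathbb E_o\xi^-=0$. Hence $\ell=0$, which completes the induction.

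Since $\Phi_F$ is a polynomial, $\Phi_F\equiv0$ for every $F\in\mathcal R$.

### Step 5. The contradiction

This last computation follows [1, Lemmas 5.2 and 5.4]. Let $\kappa\in\{2,\dots,\Delta\}$ be the first index at which the moments differ, and let $\delta\ne0$ be their difference. Choose a vertex $v$ and a set $A\subset N_v$ with $|A|=\kappa$. Expanding $\chi_A(\eta^{x\to B})$ in the increments $\eta(x)-\eta(y)$ and using (1) gives
$$K\chi_A=\delta\sum_{x:\,A\subset N_x}\ \prod_{y\in A}(\eta(x)-\eta(y)).$$

Take $p=\frac13$. Under $\mu_p$, the classes of eventually merging lines receive independent Bernoulli($p$) opinions. Condition on these classes. The product is $0$ if the line from $x$ merges with a line from $A$. Otherwise, with $n=|A^\circ|$, its conditional mean is
$$p(1-p)^n+(-1)^\kappa(1-p)p^n.$$
This is nonnegative, and it is positive if $n\ge2$. So $\mu_p(K\chi_A)\neq0$, provided the lines from $A\cup\{v\}$ stay distinct forever with positive probability.

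To check this, note that $\rho/4$ is the covariance function of $\mu_{1/2}$. Lemma 6 gives $\mathbb E\rho(X_t,X'_t)\to0$. Sampling $\kappa+1$ independent walks at a large time therefore produces a set $A'$ with $|A'|=\kappa+1$ and $\rho(A')<1$. The lines from $A'$ stay distinct with positive probability.

Since $\Lambda_1\ne\delta_1$, any one line can move alone to a vacant neighbour. In a connected graph such moves link any two finite sets of equal size: shifting the occupied sites along a path replaces any chosen occupied site by any chosen vacant one. So the dual from $A\cup\{v\}$ reaches $A'$ with positive probability.

Thus $\Phi_{K\chi_A}(\frac13)\neq0$, contradicting Step 4. $\square$
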